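\documentclass[preprint,amsmath,amssymb,aps,physrev]{revtex4-2}
\usepackage{hyperref}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tw}{\tilde{\omega}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Nonperturbative acceleration radiation and HBAR thermodynamics for an atomic beam falling into a BTZ black hole: A monodromy approach}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Atoms that fall into a black hole prepared in a Boulware vacuum emit horizon-brightened acceleration radiation (HBAR). Its thermal character has been inferred from first-order transition rates, near-horizon outgoing waves, and a cavity master equation. We remove all three approximations for the rotating Ba\~nados-Teitelboim-Zanelli (BTZ) black hole. A stationary beam of weakly excited atoms is described as a continuum of oscillators of frequency $\nu$, and the coupled system is solved in the full exterior geometry. The stationary field outside the beam is Gaussian. We obtain its spectrum in closed form, nonperturbatively in the optical depth $\D$ of the beam and to all orders in $1/\nu$, in terms of two residues at the horizon. The leading term is the Planck law at the Hawking temperature multiplied by $1-e^{-\D}$. The known emission rate and the known thermal state are its thin and opaque limits. The first correction shifts the temperature and angular velocity of the radiation by amounts that we compute. The HBAR entropy-area relation, with its factor $1/4$, holds up to a factor between $1$ and $(1-e^{-\D})^{-1}$.
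\end{abstract}

\maketitle

\section{Introduction: Horizon thermodynamics and radiation from falling atoms}
\label{sec:intro}

A stationary black hole with horizon area $A$ and surface gravity $\kappa$ behaves as a thermal system, with entropy and temperature~\cite{Bekenstein,Hawking}
\begin{equation}
S_{\rm BH}=\frac{A}{4G}\;,\qquad T_H=\beta_H^{-1}=\frac{\kappa}{2\pi}\;.
\end{equation}
Both quantities reappear in a quantum-optics thought experiment in which the black hole itself does not radiate. In this article we solve that experiment beyond perturbation theory.

\subsection{Acceleration radiation}

Scully \emph{et al.}~\cite{Scully} considered ground-state atoms falling through a field in the Boulware vacuum~\cite{Boulware}. As in the Unruh effect~\cite{Unruh}, an atom can become excited while emitting a quantum. The spectrum of this horizon-brightened acceleration radiation (HBAR) was traced to near-horizon conformal quantum mechanics (CQM) in Refs.~\cite{CQM,Azizi}.

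Camblong \emph{et al.}~\cite{BTZHBAR} extended the analysis to the rotating BTZ black hole~\cite{BTZ}. For atoms with gap $\nu$, coupling $g$, and injection rate $\mathfrak r$, they found the emission and absorption rates
\begin{equation}
R_{\rm e}=\frac{2\pi\mathfrak r g^2\tw}{\kappa\nu^2}\,n_H\;,\qquad
R_{\rm a}=e^{\beta_H\tw}R_{\rm e}\;,\qquad
n_H\equiv\frac{1}{e^{\beta_H\tw}-1}\;,
\label{eq:rates}
\end{equation}
where $\tw$ is the corotating frequency of the mode. A master equation with these rates has a thermal steady state. Near that state the radiation entropy changes by $1/4G$ times the associated change of horizon area. Reference~\cite{Maleki} adds the entropy production of the same master equation.

\subsection{Limits of the rate description}

The rates~(\ref{eq:rates}) come from first-order amplitudes, evaluated at leading order in $1/\nu$ with the outgoing near-horizon wave alone. The master equation then assumes a cavity that stores the photons.

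These steps are in tension. A cavity mode is a standing wave. With $s$ the proper time to the horizon, its outgoing branch contributes an integral of the type
\begin{equation}
\int_0^\infty ds\,s^{iw}e^{-i\nu s-0^+s}=\Gamma(1+iw)\,(i\nu)^{-1-iw}\;,\qquad w=\pm\tw/\kappa\;.
\end{equation}
Its ingoing branch contributes the same integral with $w=0$, which is also of order $1/\nu$. Lobos and Pantig~\cite{Lobos} have in fact excluded a thermal large-gap limit for the cavities with fixed exterior walls that they study. Pantig \emph{et al.}~\cite{Jet} have computed finite-gap corrections to the rates, but with first-order amplitudes for a local outgoing wave, and they do not claim a global spectrum. These works leave open what state the atoms produce outside a horizon that has no mirror.

\subsection{The beam as an optical medium}

We keep the horizon open and treat the beam as a polarizable medium. An outgoing wave is redshifted through the atomic resonance once, close to the horizon, where it is partly absorbed and reemitted. The strength of this process is measured by the optical depth
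\begin{equation}
\D=\frac{\pi\,\mathfrak r g^2}{\kappa A\,\nu^2}\;.
\label{eq:depth}
\end{equation}
Our main result is that, for every $\D>0$, the modes outside the beam have the occupation number
\begin{equation}
n\simeq\frac{1-e^{-\D_-}}{\exp\left(\beta_H\tw+\D_+-\D_-\right)-1}\;,\qquad
\D_\pm=\D+O(\nu^{-1})\;.
\label{eq:main}
\end{equation}
The symbol $\simeq$ denotes equality to all orders in $1/\nu$ at fixed $\D$. The series $\D_\pm$ are horizon residues generated by an explicit recursion.

Several ingredients come from earlier work. The medium is of Hopfield's type~\cite{Hopfield}, which has been used to derive analog Hawking radiation from horizons created by the dielectric itself~\cite{Belgiorno,Linder}. That a freely falling environment can fix the state of outgoing modes is known from dissipative models of the Hawking effect~\cite{Adamek,Robertson}. A single falling oscillator was studied in Ref.~\cite{Oscillator}. Continuing a mode around the horizon is the device of Unruh and of Damour and Ruffini~\cite{Unruh,Damour}, and related contour methods are standard for dispersive fields~\cite{Corley,Himemoto,Leonhardt}. What is new, to our knowledge, is Eq.~(\ref{eq:main}), its derivation with controlled errors, and its consequences for HBAR.

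\subsection{Organization of this article}

Section~\ref{sec:geometry} describes the geometry and the beam. Section~\ref{sec:field} quantizes the coupled system and expresses the exterior state exactly in terms of two numbers. Section~\ref{sec:monodromy} computes these numbers by continuation around the horizon. Section~\ref{sec:thermo} derives the spectrum, its corrections, and the entropy, and Sec.~\ref{sec:conclusions} states the scope of the results. The appendices contain the error estimates and one residue calculation.

We set $c=\hbar=k_B=1$ and $8G=1$, restoring $G$ in entropy formulas. The geometric notation follows Ref.~\cite{BTZHBAR}.

\section{BTZ Spacetime: Geometry and Atomic Beam}
\label{sec:geometry}

\subsection{BTZ geometry: Metric and horizon}

The line element is $-f\,dt^2+f^{-1}dr^2+r^2(d\phi-\varpi\,dt)^2$, with
\begin{equation}
f=-M+\frac{r^2}{l^2}+\frac{J^2}{4r^2}=\frac{(r^2-r_+^2)(r^2-r_-^2)}{l^2r^2}\;,\qquad
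\varpi=\frac{J}{2r^2}\;.
\end{equation}
We assume $r_+>r_-$. The horizon then has
\begin{equation}
A=2\pi r_+\;,\qquad \kappa=\frac{r_+^2-r_-^2}{l^2r_+}>0\;,\qquad \Omega_H=\varpi(r_+)\;.
\end{equation}

\subsection{BTZ geometry: Geodesics and comoving coordinates}

An ingoing timelike geodesic with specific energy $e$ and angular momentum $\ell$ obeys
\begin{equation}
\frac{dt}{d\tau}=\frac{\check e}{f}\;,\qquad
\frac{d\phi}{d\tau}=\frac{\varpi\check e}{f}+\frac{\ell}{r^2}\;,\qquad
\frac{dr}{d\tau}=-v\equiv-\left[\check e^2-f\left(1+\frac{\ell^2}{r^2}\right)\right]^{1/2},
\label{eq:geodesic}
\end{equation}
where $\check e=e-\varpi\ell$. We allow any $e$ and $\ell$ with $\tilde e\equiv e-\Omega_H\ell>0$. The atoms are injected at a radius $r_0$ such that $v>0$ on $[r_+,r_0]$.

As radial coordinate we use the proper time left before the horizon,
\begin{equation}
s=-\tau=\int_{r_+}^{r}\frac{dr}{v}\;,\qquad 0\le s\le s_0\equiv s(r_0)\;.
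\end{equation}
Since $v(r_+)=\tilde e>0$, the function $r(s)$ is analytic at $s=0$, and $f=2\kappa\tilde e\,s+O(s^2)$.

Each atom is labeled by its injection time $t_0$ and angle $\phi_0$. The volume element becomes $rv\,ds\,dt_0\,d\phi_0$. The beam is uniform, with $\mathfrak r/2\pi$ atoms per unit $t_0$ and $\phi_0$.

\section{BTZ Spacetime: Field Theory with the Atomic Beam}
\label{sec:field}

\subsection{Atom-field dynamics}

The model is defined by the action
\begin{equation}
\begin{aligned}
S={}&-\frac12\int r\,dt\,dr\,d\phi\,\left[(\nabla\Phi)^2+\mu^2\Phi^2\right]\\
&+\frac{\mathfrak r}{2\pi}\int dt_0\,d\phi_0\,d\tau\left[\frac12\dot Q^2-\frac12\nu^2Q^2+\gamma\chi\,\Phi\,\dot Q\right].
\end{aligned}
\label{eq:action}
\end{equation}
Here $Q$ is the internal coordinate of an atom and a dot denotes $d/d\tau$. The mass $\mu$ includes any curvature coupling and satisfies $\mu^2l^2>-1$. The switching function $\chi(s)$ is real and smooth, vanishes near $s_0$, and is analytic near $s=0$ with $\chi(0)=1$. It is otherwise arbitrary.

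Write the momentum of an atom as $p=\dot Q+\gamma\chi\Phi=\sqrt{\nu/2}\,(c+c^\dagger)$ and set $g=\gamma\sqrt{\nu/2}$. The atomic Hamiltonian is then
\begin{equation}
\frac12(p-\gamma\chi\Phi)^2+\frac12\nu^2Q^2
=\nu\left(c^\dagger c+\frac12\right)-g\chi\,\Phi\,(c+c^\dagger)+\frac{g^2}{\nu}\chi^2\Phi^2\;.
\end{equation}
The linear term is the usual HBAR coupling, and its first-order amplitudes from the ground state are those of a two-level atom. The last term is the diamagnetic term, which keeps the Hamiltonian positive and does not enter those amplitudes. Using a continuum of oscillators is the standard description of many atoms that are each weakly excited~\cite{Hopfield,HP}. It corresponds to large $\mathfrak r$ and small $g$ at fixed $\mathfrak r g^2$.

\subsection{Mode equations and conserved flux}

We separate variables as
\begin{equation}
\begin{gathered}
\Phi=e^{-i\omega t+im\phi}R(r)=e^{-i\omega t_0+im\phi_0}\psi(s)\;,\\
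p=\gamma\,e^{-i\omega t_0+im\phi_0}\,y(s)\;,\qquad
Q=\frac{\gamma}{\nu}\,e^{-i\omega t_0+im\phi_0}Z(s)\;.
\end{gathered}
\end{equation}
Since the fields are real, it suffices to take $\tw=\omega-m\Omega_H>0$. Let $\check\omega=\omega-m\varpi$, and let a prime denote $d/ds$. By Eq.~(\ref{eq:geodesic}), $\psi=e^{i\vartheta}R$ with $\vartheta'=\check\omega\check e/f-m\ell/r^2$.

The equations of motion are
\begin{equation}
rv\,(\Box-\mu^2)\Phi=-\frac{\mathfrak r\gamma}{2\pi}\chi\dot Q\;,\qquad
\dot p=-\nu^2Q\;,\qquad \dot Q=p-\gamma\chi\Phi\;.
\end{equation}
On the radial function, $\Box$ acts as $r^{-1}\partial_r\,rf\,\partial_r+\check\omega^2/f-m^2/r^2$. Dividing the first equation by $2\kappa r_+$, we obtain
\begin{equation}
\begin{gathered}
L\psi\equiv(P\psi'-iB\psi)'-iB\psi'+C\psi=\sigma\chi Z'\;,\\
y'=\nu Z\;,\qquad Z'=\nu(\chi\psi-y)\;.
\end{gathered}
\label{eq:system}
\end{equation}
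The coupling is $\sigma=\mathfrak r\gamma^2/(4\pi\kappa r_+\nu)=\D/\pi$, and
\begin{equation}
\begin{gathered}
P=\frac{rf}{2\kappa r_+v}\;,\qquad
B=P\vartheta'=\frac{r}{2\kappa r_+v}\left(\check\omega\check e-\frac{m\ell f}{r^2}\right),\\
C=\frac{r}{2\kappa r_+v}\left[\frac{m^2f-(\omega\ell-me)^2}{r^2}-\check\omega^2-\mu^2v^2\right].
\end{gathered}
\label{eq:PBC}
\end{equation}
No near-horizon expansion has been made. The functions $P,B,C$ are real and analytic on $[0,s_0]$, with $P>0$ for $s>0$ and
\begin{equation}
P(0)=0\;,\qquad P'(0)=1\;,\qquad B(0)=\Theta\equiv\frac{\tw}{2\kappa}\;.
\label{eq:horizon-data}
\end{equation}
The number $\Theta$ is the conformal parameter of CQM.

Let $X$ denote a solution of Eq.~(\ref{eq:system}), and put $\Pi=P\psi'-iB\psi$. Define the Hermitian form
\begin{equation}
j(X_1,X_2)=\frac{1}{2i}\left[\psi_1^*\Pi_2-\Pi_1^*\psi_2-\sigma\left(y_1^*Z_2-Z_1^*y_2\right)\right].
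\label{eq:flux}
\end{equation}
It is constant on each real interval that avoids $s=0$. Indeed, Eq.~(\ref{eq:system}) gives
\begin{equation}
(\operatorname{Im}\psi^*\Pi)'=\sigma\operatorname{Im}(\chi\psi^*Z')=\sigma\operatorname{Im}(y^*Z')=\sigma(\operatorname{Im}y^*Z)'\;,
\end{equation}
and the case $X_1\ne X_2$ follows by polarization.

Near $s_0$ the atoms are free, so $y=y_+e^{i\nu s}+y_-e^{-i\nu s}$. The first term has positive proper frequency. In that region
\begin{equation}
j(X_1,X_2)=j_\Phi(R_1,R_2)-\sigma\left(y_{1+}^*y_{2+}-y_{1-}^*y_{2-}\right),
\label{eq:flux-out}
\end{equation}
where $j_\Phi=rf\,(R_1^*\partial_rR_2-R_2\,\partial_rR_1^*)/(4i\kappa r_+)$. The field flux $j_\Phi$ keeps its value for all $r>r_0$.

\subsection{Horizon modes: CQM behavior}

In terms of $h=\Pi-iB\psi-\sigma\chi Z$, the field equation takes the first-order form
\begin{equation}
P\psi'=2iB\psi+h+\sigma\chi Z\;,\qquad
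h'=-(C+iB')\psi-\sigma\chi'Z\;.
\label{eq:first-order}
\end{equation}
The system for $(\psi,h,y,Z)$ therefore has a simple pole at $s=0$. The only nonzero row of its residue matrix is the first, $(2i\Theta,1,0,\sigma)$. This matrix is diagonalizable, with eigenvalues $2i\Theta,0,0,0$, no two of which differ by a nonzero integer.

By Frobenius theory~\cite{Coddington}, every solution has a unique decomposition
\begin{equation}
X=\alpha X_\out+X_{\rm reg}\;,\qquad X_\out=s^{2i\Theta}\left[(1,0,0,0)+O(s)\right].
\label{eq:frobenius}
\end{equation}
Both $X_{\rm reg}$ and the bracket are holomorphic at $s=0$. The solution $X_\out$ has $R\propto s^{i\Theta}$ at the horizon, so it is the outgoing CQM wave dressed by the atoms. The three-dimensional space of regular solutions contains the ingoing wave and the two atomic amplitudes.

Letting $s\to0^+$ in Eq.~(\ref{eq:flux}) gives
\begin{equation}
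j(X_\out,X_\out)=\Theta\;,\qquad j(X_\out,X_{\rm reg})=0\;.
\label{eq:orthogonal}
\end{equation}
The second quantity vanishes because it is constant and also equals $s^{-2i\Theta}$ times a holomorphic function.

From now on, $R_\out$ and $y_\pm$ denote the field and the atomic amplitudes of $X_\out$ at the injection radius. Flux conservation gives
\begin{equation}
F\equiv j_\Phi(R_\out,R_\out)=\Theta+\sigma\left(|y_+|^2-|y_-|^2\right).
\label{eq:F}
\end{equation}

\subsection{Field quantization: Exact input-output relation}

The Fourier components $\hat X_{\omega m}$ of the Heisenberg operators obey the linear system~(\ref{eq:system}). The stationary problem has three inputs: the wave that leaves the horizon, and the two amplitudes of the injected atoms.

The outgoing wave has the usual normalization $\hat\alpha=a_{\omega m}/\sqrt{4\pi\tw A}$. For the atoms,
\begin{equation}
c(t_0,\phi_0)=\frac{1}{\sqrt{2\pi\mathfrak r}}\sum_m\int_{-\infty}^{\infty}d\omega\,c_{\omega m}\,e^{-i\omega t_0+im\phi_0}\;,
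\end{equation}
which gives $[c,c^\dagger]=(2\pi/\mathfrak r)\,\delta(t_0-t_0')\,\delta(\phi_0-\phi_0')$. The operators $a_{\omega m}$ and $c_{\omega m}$ are independent and canonical. With $\mathcal N=(16\pi^2\kappa r_+)^{-1/2}$, these normalizations read
\begin{equation}
\hat\alpha=\frac{\mathcal N}{\sqrt\Theta}\,a_{\omega m}\;,\qquad
\hat y_+=\frac{\mathcal N}{\sqrt\sigma}\,c_{\omega m}\;,\qquad
\hat y_-=\frac{\mathcal N}{\sqrt\sigma}\,c^\dagger_{-\omega,-m}\;.
\end{equation}
The HBAR state is annihilated by all $a_{\omega m}$ (Boulware vacuum) and by all $c_{\omega m}$ (ground-state atoms).

Now evaluate the constant $j(X_\out,\hat X)$ at both ends of the beam. At the horizon it equals $\Theta\hat\alpha$, by Eq.~(\ref{eq:orthogonal}). At $s_0$ it is given by Eq.~(\ref{eq:flux-out}). Whenever $F>0$, equating the two gives $j_\Phi(R_\out,\hat R)=\mathcal N\sqrt F\,b_{\omega m}$, where
\begin{equation}
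b_{\omega m}=\frac{\sqrt\Theta\,a_{\omega m}+\sqrt\sigma\,y_+^*\,c_{\omega m}-\sqrt\sigma\,y_-^*\,c^\dagger_{-\omega,-m}}{\sqrt F}\;.
\label{eq:bogoliubov}
\end{equation}
By Eq.~(\ref{eq:F}), the $b_{\omega m}$ are canonical annihilation operators.

For $r\ge r_0$, the Dirichlet condition at infinity makes $\hat R$ proportional to the real solution $R_D\sim r^{-1-\sqrt{1+\mu^2l^2}}$. The Wronskian $j_\Phi(R_\out,R_D)$ is nonzero, since $R_\out\propto R_D$ would imply $F=0$. The inputs thus determine the operator solution uniquely, and outside the beam
\begin{equation}
\hat R(r)=\frac{\mathcal N\sqrt F}{j_\Phi(R_\out,R_D)}\,R_D(r)\,b_{\omega m}\;.
\label{eq:exterior}
\end{equation}

The state of the $b_{\omega m}$ is Gaussian. Different modes are uncorrelated, and $\langle bb\rangle=0$ because $(\omega,m)$ and $(-\omega,-m)$ cannot both have $\tw>0$. The exterior state is therefore a product of geometric distributions, with
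\begin{equation}
n=\frac{\sigma|y_-|^2}{\Theta+\sigma\left(|y_+|^2-|y_-|^2\right)}\;.
\label{eq:n-exact}
\end{equation}
This formula is exact for every gap and coupling with $F>0$. The ingoing waves have not been discarded. They drop out through the orthogonality relation~(\ref{eq:orthogonal}).

\section{Monodromy in BTZ Geometry: Optical Depths and Connection Formulas}
\label{sec:monodromy}

It remains to compute $|y_\pm|^2$. We take $\nu\to\infty$ with $\sigma$, the mode, the geodesic, and $\chi$ held fixed. The relation $\simeq$ means that, for each $K$, the two sides differ by $O(\nu^{-K})$ once the series in them are truncated at high enough order. All estimates are uniform when $\tw$ and $\sigma$ range over compact subsets of $(0,\infty)$.

\subsection{Flux across the horizon}

Choose $\delta>0$ such that $P,B,C,\chi$ are holomorphic near the disc $|s|\le\delta$ and $P$ has no zero there other than $s=0$. Continue a solution $U=\alpha X_\out+X_{\rm reg}$ from $s=\delta$ to $s=-\delta$ along the upper or the lower semicircle. Let $j_>$ and $j_<$ be the values of the flux for $s>0$ and $s<0$.

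The regular part has the same flux on both sides, by continuity, and it remains orthogonal to $X_\out$. The factor $|s^{2i\Theta}|^2$ changes from $1$ to $e^{\mp4\pi\Theta}=e^{\mp\beta_H\tw}$. Since $\Theta\alpha=j_>(X_\out,U)$, we obtain the exact identity
\begin{equation}
j_<(U,U)-j_>(U,U)=\frac{e^{\mp\beta_H\tw}-1}{\Theta}\,\bigl|j_>(X_\out,U)\bigr|^2\;.
\label{eq:jump}
\end{equation}
The upper sign belongs to the upper semicircle. We shall apply Eq.~(\ref{eq:jump}) to solutions whose flux can be computed on both sides without approaching $s=0$.

\subsection{Adiabatic atomic modes}

Replace $(y,Z)$ by $\xi_\pm=\frac12(y-\chi\psi\mp iZ)$. Then
\begin{equation}
Z=i(\xi_+-\xi_-)\;,\qquad \xi_\pm'=\pm i\nu\,\xi_\pm-\tfrac12\chi'\psi-\tfrac12\chi\psi'\;.
\label{eq:xi}
\end{equation}
For the column $X=(\psi,h,\xi_+,\xi_-)$, Eqs.~(\ref{eq:first-order}) and~(\ref{eq:xi}) combine into
\begin{equation}
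X'=\left[i\nu\Lambda+\mathsf M(s)\right]X\;,\qquad \Lambda=\operatorname{diag}(0,0,1,-1)\;.
\label{eq:matrix}
\end{equation}
The matrix $\mathsf M$ is independent of $\nu$. It is smooth on $(0,s_0]$ and has a simple pole at $s=0$. The flux form is also independent of $\nu$ in these variables.

We seek a formal solution that describes a positive-frequency oscillation of the injected atoms:
\begin{equation}
\exp\left(i\nu s+\int_{s_0}^s\theta\,ds\right)V\;,\qquad
\theta=\sum_{k\ge0}\frac{\theta_k}{\nu^k}\;,\qquad V=\sum_{k\ge0}\frac{V_k}{\nu^k}\;.
\label{eq:formal}
\end{equation}
We take $V_0=(0,0,1,0)$ and require the $\xi_+$ component of $V_k$ to vanish for $k\ge1$. Substitution in Eq.~(\ref{eq:matrix}) gives
\begin{equation}
\theta_k=(\mathsf MV_k)_{\xi_+}\;,\qquad
i(\Lambda-1)V_{k+1}=V_k'+\sum_{q=0}^k\theta_qV_{k-q}-\mathsf MV_k\;.
\label{eq:recursion}
\end{equation}
The first equation is the $\xi_+$ component of the second. On the other three components $\Lambda-1$ is invertible, so the recursion involves no integration. All coefficients are smooth on $(0,s_0]$ and meromorphic in the disc. Near $s_0$, where $\chi=0$, we have $\theta=0$ and $V=V_0$.

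The first terms are
\begin{equation}
\theta_0=-\frac{i\sigma\chi^2}{2P}\;,\qquad
V_1=\sigma\left(\frac{\chi}{P},\,-\chi',\,0,\,-\frac{\chi^2}{4P}\right),\qquad
\theta_1=-\frac{i\sigma B\chi^2}{P^2}-\frac{i\sigma^2\chi^4}{8P^2}\;.
\label{eq:theta}
\end{equation}
The replacement $(\nu,\sigma,Z)\to(-\nu,-\sigma,-Z)$ preserves Eq.~(\ref{eq:system}) and exchanges $\xi_+$ with $\xi_-$. It therefore produces the formal solution of negative frequency.

We define the two optical depths as the series
\begin{equation}
\D_+(\nu,\sigma)=2\pi i\sum_{k\ge0}\nu^{-k}\Res_{s=0}\theta_k\;,\qquad
\D_-(\nu,\sigma)=-\D_+(-\nu,-\sigma)\;.
\label{eq:Dpm}
\end{equation}
By Eqs.~(\ref{eq:horizon-data}) and~(\ref{eq:theta}), both begin with $\pi\sigma=\D$.

\subsection{Connection formulas}

We first compute the flux of the formal solution~(\ref{eq:formal}). For $s>0$ it is conserved order by order, so it equals its value $-\sigma$ at $s_0$.

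In the disc, write the solution as $e^{i\nu s}s^\rho\,\tilde V(s)$ with $\rho=\Res\theta$. The coefficients of $\tilde V$ are single valued and holomorphic for $s\ne0$. Flux conservation reads
\begin{equation}
s^{\rho+\rho^*}H(s)=-\sigma\;.
\end{equation}
Here $H$ is the flux of $\tilde V$ on the real axis. It extends to a single-valued holomorphic function for $s\neq0$ when $\tilde V(s)^*$ is replaced by $\tilde V(s^*)^*$. Continuing the identity once around the origin gives $e^{2\pi i(\rho+\rho^*)}=1$. The leading term of $\rho$ is $-i\sigma/2$, so $\rho+\rho^*$ vanishes to all orders.

Thus $\D_+=2\pi i\rho$ is real and $H=-\sigma$ everywhere. After continuation through the upper semicircle, the flux is $-\sigma|e^{i\pi\rho}|^2=-\sigma e^{\D_+}$. The same argument applies to the negative-frequency solution. Its flux changes from $\sigma$ to $\sigma e^{\D_-}$ along the lower semicircle.

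Appendix~\ref{app:estimates} shows that exact solutions $U_+$ and $U_-$ follow these formal solutions, to any prescribed order, on $[\delta,s_0]$ and on the upper and lower semicircle respectively. It also shows that $X_\out$ is bounded by a power of $\nu$. Using Eq.~(\ref{eq:flux-out}) at $s_0$, we conclude that
\begin{equation}
j_>(U_\pm,U_\pm)\simeq\mp\sigma\;,\qquad
j_<(U_\pm,U_\pm)\simeq\mp\sigma e^{\D_\pm}\;,\qquad
j_>(X_\out,U_\pm)\simeq\mp\sigma y_\pm^*\;.
\label{eq:three}
\end{equation}
Inserting these values in Eq.~(\ref{eq:jump}) gives the connection formulas
\begin{equation}
\sigma|y_+|^2\simeq\Theta\,(n_H+1)\left(e^{\D_+}-1\right),\qquad
\sigma|y_-|^2\simeq\Theta\,n_H\left(e^{\D_-}-1\right).
\label{eq:connection}
\end{equation}
The Planck factors come from the CQM exponent alone. The trajectory, the switching, and the rest of the geometry enter only through $\D_\pm$.

\section{HBAR Thermodynamics in BTZ Geometry}
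\label{sec:thermo}

\subsection{HBAR spectrum: Thermal behavior at any optical depth}

Equations~(\ref{eq:F}) and~(\ref{eq:connection}) give
\begin{equation}
F\simeq\Theta\left[(n_H+1)\,e^{\D_+}-n_H\,e^{\D_-}\right].
\end{equation}
This tends to $\Theta e^{\D}$, so the condition $F>0$ holds for large $\nu$. Substituting Eq.~(\ref{eq:connection}) in Eq.~(\ref{eq:n-exact}) now proves Eq.~(\ref{eq:main}):
\begin{quotation}
\noindent\emph{For every nonextremal BTZ black hole, ingoing geodesic, admissible switching function, and optical depth $\D>0$, the stationary HBAR state of the model~(\ref{eq:action}) is Gaussian outside the beam, with}
\[
n\simeq\frac{1-e^{-\D_-}}{\exp\left(\beta_H\tw+\D_+-\D_-\right)-1}
\]
\emph{and with $\D_\pm$ given by Eqs.~(\ref{eq:recursion}) and~(\ref{eq:Dpm}).}
\end{quotation}
In particular, $n$ depends on $\chi$ only through its Taylor coefficients at the horizon, to all orders in $1/\nu$.

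Appendix~\ref{app:exterior} shows that the mode function in Eq.~(\ref{eq:exterior}) equals the normalized Dirichlet mode of the empty spacetime, up to a phase and an error $O(\nu^{-1})$. The number $n$ is therefore the occupation of the ordinary BTZ modes. At leading order,
\begin{equation}
n=\left(1-e^{-\D}\right)n_H+O(\nu^{-1})\;.
\label{eq:kirchhoff}
\end{equation}
The beam radiates as a gray body at the Hawking temperature, with the same emissivity for all modes and all geodesics.

For a thin beam, $n\to\D\,n_H$, and the outgoing photon flux per unit frequency is
\begin{equation}
\frac{n}{2\pi}=\frac{\mathfrak r g^2\,n_H}{2\kappa A\nu^2}=\frac{R_{\rm e}}{4\pi\tw A}\;.
\end{equation}
This is the rate~(\ref{eq:rates}) multiplied by the squared mode normalization. For an opaque beam, $n\to n_H$, which is the thermal state of Ref.~\cite{BTZHBAR}. No cavity is needed to reach it.

If the wave leaving the horizon has occupation $n_{\rm in}$, Eq.~(\ref{eq:bogoliubov}) adds $\Theta n_{\rm in}/F$ to $n$. As $\nu\to\infty$, the beam then acts as
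\begin{equation}
n_{\rm in}\longmapsto e^{-\D}n_{\rm in}+\left(1-e^{-\D}\right)n_H\;.
\end{equation}
This is the relaxation law of the HBAR master equation, with $(R_{\rm a}-R_{\rm e})t$ replaced by the optical depth.

\subsection{HBAR spectrum: Finite-gap corrections}

The term $\theta_1$ in Eq.~(\ref{eq:theta}) gives
\begin{equation}
\D_\pm=\D\pm\frac{2\D}{\nu}\,\eta_1+\frac{\D^2}{4\pi\nu}\,\eta_2+O(\nu^{-2})\;,
\label{eq:D-first}
\end{equation}
where $\eta_1=\Res(B\chi^2/P^2)$ and $\eta_2=\Res(\chi^4/P^2)=4\chi'(0)-P''(0)$. Appendix~\ref{app:residue} evaluates the first residue:
\begin{equation}
\eta_1=\frac{\tw}{\kappa}\left[\frac{e}{r_+}-\frac{2\tilde e}{\kappa l^2}+\chi'(0)\right]
+\frac{m}{\kappa r_+}\left(\Omega_He-\frac{\ell}{l^2}\right).
\label{eq:eta}
\end{equation}
It is linear in $\omega$ and $m$ and does not involve the field mass.

The exponent in Eq.~(\ref{eq:main}) therefore keeps the Gibbs form $\beta_{\rm eff}(\omega-m\Omega_{\rm eff})$ through order $1/\nu$, with
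\begin{equation}
\begin{aligned}
\beta_{\rm eff}&=\beta_H\left\{1+\frac{2\D}{\pi\nu}\left[\frac{e}{r_+}-\frac{2\tilde e}{\kappa l^2}+\chi'(0)\right]\right\},\\
\Omega_{\rm eff}&=\Omega_H+\frac{2\D}{\pi\nu r_+}\left(\frac{\ell}{l^2}-\Omega_He\right).
\end{aligned}
\label{eq:effective}
\end{equation}
Both shifts grow with the beam density. A master equation with first-order rates cannot produce them, because $\mathfrak r g^2$ cancels from its steady state.

For radial infall into a static hole with $\chi'(0)=0$, the temperature rises to $T_H[1+2\D e/(\pi\nu r_+)]$. For any rotation, the choice $\ell=l^2\Omega_He$ gives $\tilde e=e\kappa l^2/r_+$. Taking also $\chi'(0)=e/r_+$ then cancels both shifts for all modes.

There is a simple way to interpret and check Eq.~(\ref{eq:effective}). For slowly varying waves, $Z'\approx(\chi\psi)''/\nu$, which replaces $P$ by $P_{\rm eff}=P-\sigma\chi^2/\nu$. Refraction thus moves the horizon seen by these waves to $s\approx\sigma/\nu$. The Hawking exponent of the displaced horizon is $4\pi B/P_{\rm eff}'=\beta_H\tw+4\D\eta_1/\nu+O(\nu^{-2})$, in agreement with Eq.~(\ref{eq:D-first}).

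\subsection{HBAR entropy}

We now use the large-gap spectrum~(\ref{eq:kirchhoff}). Each wave-packet mode has entropy $(n+1)\ln(n+1)-n\ln n$. Following Refs.~\cite{Azizi,BTZHBAR}, the first law assigns to a change of the radiation the area
\begin{equation}
\frac{\delta A_{\mathcal P}}{4G}=\beta_H\left(\delta E_{\mathcal P}-\Omega_H\,\delta J_{\mathcal P}\right)=\sum_{\rm modes}\beta_H\tw\,\delta n\;.
\end{equation}
A small increase of the optical depth gives $\delta n=e^{-\D}n_H\,\delta\D>0$. The entropy of the mode changes by $\ln(1+1/n)\,\delta n$, where
\begin{equation}
\ln\left(1+\frac1n\right)=\beta_H\tw+\ln\left(1+\frac{1-e^{-\beta_H\tw}}{e^{\D}-1}\right).
\end{equation}
The last term lies between $0$ and $\beta_H\tw/(e^{\D}-1)$. Summing over any set of modes, we find
\begin{equation}
\frac{\delta A_{\mathcal P}}{4G}\;\le\;\delta S_{\mathcal P}\;\le\;\frac{1}{1-e^{-\D}}\,\frac{\delta A_{\mathcal P}}{4G}\;.
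\label{eq:entropy}
\end{equation}
The lower bound is the counterpart of the nonnegative entropy production in Ref.~\cite{Maleki}. The upper bound shows that the coefficient $1/4$ is approached exponentially fast in the optical depth, uniformly in the mode.

\subsection{Other dimensionalities}

The derivation of Eq.~(\ref{eq:main}) uses only the form of Eq.~(\ref{eq:system}) and the conditions~(\ref{eq:horizon-data}). Consider a $d$-dimensional metric $-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2$ with $f$ analytic and a simple zero at $r_+$. Take an isotropic radial beam, with a reflecting boundary beyond $r_0$. Each spherical harmonic again obeys Eq.~(\ref{eq:system}), with $C$ analytic and
\begin{equation}
P=\left(\frac{r}{r_+}\right)^{d-2}\frac{f}{2\kappa v}\;,\qquad
B=\left(\frac{r}{r_+}\right)^{d-2}\frac{\omega e}{2\kappa v}\;.
\end{equation}
Equations~(\ref{eq:depth}) and~(\ref{eq:main}) therefore hold unchanged, now with
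\begin{equation}
\eta_1=2\kappa\,\omega e\,\Res_{r=r_+}\frac{(r_+/r)^{d-2}}{f^2}+\frac{\omega}{\kappa}\,\chi'(0)\;.
\label{eq:eta-d}
\end{equation}

This allows a comparison with perturbation theory. For a thin beam, Eq.~(\ref{eq:connection}) gives the ratio of emission to absorption as $e^{-\beta_H\omega}[1-4\eta_1/\nu+O(\nu^{-2})]$. For Schwarzschild, dropping the factor $(r_+/r)^2$ amounts to freezing the mode amplitude, and the first term of Eq.~(\ref{eq:eta-d}) is then $2\omega e$. The ratio agrees with Eq.~(IV.11) of Ref.~\cite{Jet}, including its switching term. With the factor retained, the residue vanishes. This reproduces the cancellation observed there and shows that it holds for the complete mode.

\section{Summary and Conclusions}
\label{sec:conclusions}

We have found the stationary radiation field of an atomic beam falling into a rotating BTZ black hole, at arbitrary optical depth and without a mirror at the horizon. Equation~(\ref{eq:n-exact}) gives the spectrum exactly in terms of one solution of an ordinary differential system. Equation~(\ref{eq:main}) evaluates it to all orders in the inverse gap. The perturbative HBAR rate and the thermal HBAR state are the two limits of this one formula. Beyond them, it yields the emissivity~(\ref{eq:kirchhoff}), the density-dependent shifts~(\ref{eq:effective}), and the entropy bounds~(\ref{eq:entropy}).

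The scope of these results is as follows. The oscillator continuum defines our model, and we have not proved a limit theorem that derives it from discrete two-level atoms. We have constructed the stationary state, but we have not analyzed its stability or its formation after the beam is turned on. The series in $1/\nu$ are asymptotic, and our estimates are not uniform as $\tw\to0$, for $\tw$ comparable to $\nu$, or as $\D\to\infty$. The opaque limit is accordingly taken after the large-gap expansion. Gravitational backreaction is neglected. An extremal horizon turns $s=0$ into an irregular singular point, so it would require a replacement for Eq.~(\ref{eq:jump}).

\appendix

\section{Error estimates}
\label{app:estimates}

\subsection{Exact solutions close to the formal ones}

Let $U^{[K]}$ be the expression~(\ref{eq:formal}) with $\theta_k$ kept for $k<K$ and $V_k$ kept for $k\le K$. Consider two paths that start at $i\delta$. One follows the circle $|s|=\delta$ to $-\delta$. The other follows the circle to $\delta$ and then the real axis to $s_0$. On both paths $\operatorname{Im}s$ never increases. On both, $\mathsf M$ and the truncated series are bounded uniformly in $\nu\ge1$.

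Let $U_+$ be the exact solution with $U_+(i\delta)=U^{[K]}(i\delta)$, and set $W=e^{-i\nu s}(U_+-U^{[K]})$. By Eq.~(\ref{eq:recursion}),
\begin{equation}
W'=\left[i\nu(\Lambda-1)+\mathsf M\right]W+O(\nu^{-K})\;,\qquad W(i\delta)=0\;.
\end{equation}
The propagator $\exp[i\nu(\Lambda-1)(s-s_1)]$ is diagonal. Its entries have moduli $\exp[q\nu\operatorname{Im}(s-s_1)]$ with $q\in\{0,1,2\}$. They are at most $1$ when $s_1$ precedes $s$ on the path. Duhamel's formula then gives
\begin{equation}
\|W(s)\|\le O(\nu^{-K})+\int_{i\delta}^{s}\|\mathsf M\|\,\|W\|\,|ds_1|\;,
\end{equation}
and Gronwall's inequality yields $W=O(\nu^{-K})$.

At the real points $-\delta$, $\delta$, and $s_0$ we have $|e^{i\nu s}|=1$, so $U_+-U^{[K]}=O(\nu^{-K})$ there. The solution $U_-$ is constructed in the same way from $-i\delta$, with $\Lambda+1$ in place of $\Lambda-1$ and with $\operatorname{Im}s$ never decreasing.

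\subsection{Polynomial bound on the outgoing solution}

On $(0,s_0]$, write $\mathsf M=\mathsf M_0/s+O(1)$. The matrix $\mathsf M_0$ is similar to the residue matrix of Sec.~\ref{sec:field}, so it is diagonalizable with imaginary eigenvalues. Hence $s^{\pm\mathsf M_0}$ are bounded for $s>0$.

The vector $Y=s^{-\mathsf M_0}X_\out$ has a limit at $s=0$ that is independent of $\nu$, and it obeys $\|Y'\|\le O(\nu)\|Y\|$. Therefore $X_\out$ is uniformly bounded for $0<s\le1/\nu$.

For $s\ge1/\nu$, the anti-Hermitian term $i\nu\Lambda$ does not change the norm. We then have $\|X_\out\|'\le(k_0/s)\|X_\out\|$ with a constant $k_0$ independent of $\nu$. It follows that
\begin{equation}
\|X_\out\|=O(\nu^{k_0})\qquad\text{on }(0,s_0]\;.
\label{eq:poly}
\end{equation}
The error in the last relation of Eq.~(\ref{eq:three}) is thus $O(\nu^{k_0-K})$, and the error in its squared modulus is $O(\nu^{2k_0-K})$. Since $K$ is arbitrary, Eq.~(\ref{eq:connection}) follows.

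\section{Mode functions outside the beam}
\label{app:exterior}

We show that the beam does not reflect waves at leading order. Consider the formal solution of Eq.~(\ref{eq:system}) in which the atoms follow the field:
\begin{equation}
y=\sum_{k\ge0}\frac{(-1)^k}{\nu^{2k}}\,(\chi\psi)^{(2k)}\;,\qquad
Z=\frac{y'}{\nu}\;,\qquad \psi=\sum_{k\ge0}\frac{\psi_k}{\nu^k}\;.
\end{equation}
Let $\psi_0$ be the ingoing solution of $L\psi_0=0$, which is holomorphic with $\psi_0(0)=1$ and has flux $-\Theta$. Each later $\psi_k$ solves $L\psi_k=(\text{terms of lower order})$. Because $Ls^q=q(q-2i\Theta)s^{q-1}+O(s^q)$, it can be chosen holomorphic at $0$ and smooth on $[0,s_0]$.

Truncate these series and define $h$ by the first of Eqs.~(\ref{eq:first-order}). This gives a vector $X_{\rm in}$ that satisfies the remaining equations up to $O(\nu^{-K})$, uniformly on $[0,s_0]$. By Eq.~(\ref{eq:poly}), the derivative of $j(X_\out,X_{\rm in})$ is $O(\nu^{k_0-K})$, so this quantity has a limit at $s=0$. It is $s^{-2i\Theta}$ times a holomorphic function, so the limit is zero.

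At $s_0$ the atomic components of $X_{\rm in}$ vanish, and its field is $\psi_0+O(\nu^{-1})$. Hence $R_\out$ is $j_\Phi$-orthogonal, up to an arbitrarily high order, to a wave that differs from the free ingoing wave by $O(\nu^{-1})$. The space of field data is two dimensional, and $j_\Phi$ has signature $(1,1)$ on it. This orthogonality therefore fixes the unit-flux vector $R_\out/\sqrt F$ up to a phase. It must equal the free outgoing wave of unit flux, up to that phase and an error $O(\nu^{-1})$. Inserting this in Eq.~(\ref{eq:exterior}) gives the mode function of the empty spacetime.

\section{The BTZ residue}
\label{app:residue}

The switching function contributes $2\Theta\chi'(0)=\tw\chi'(0)/\kappa$ to $\eta_1$. For the remaining part, put $x=r^2$. Equation~(\ref{eq:PBC}) and $ds=dr/v$ give
\begin{equation}
\frac{B}{P^2}\,ds=2\kappa r_+\,\frac{r^2\check\omega\check e-m\ell f}{r^3f^2}\,dr
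=\frac{\kappa r_+l^4\,N(x)\,dx}{(x-r_+^2)^2(x-r_-^2)^2}\;.
\end{equation}
The terms in $J^2$ cancel in the numerator, which leaves
\begin{equation}
N(x)=\left(\omega e-\frac{m\ell}{l^2}\right)x+m\ell M-\frac J2(\omega\ell+me)\;,\qquad
N(r_+^2)=r_+^2\,\tw\,\tilde e\;.
\end{equation}
Using $r_+^2-r_-^2=\kappa l^2r_+$, the residue at $x=r_+^2$ is
\begin{equation}
\frac{\omega e-m\ell/l^2}{\kappa r_+}-\frac{2\tw\tilde e}{\kappa^2l^2}\;.
\end{equation}
Substituting $\omega=\tw+m\Omega_H$ and adding the switching term gives Eq.~(\ref{eq:eta}).

\end{document}
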